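\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Capa}{\operatorname{Cap}}

\begin{document}

\title{A solvability criterion for a weakly coupled\\ parabolic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the nonnegative Radon measures $\mu$ and $\nu$ for which
$$
\left\{
\begin{array}{ll}
\partial_t u=\Delta u+v^p,\quad \partial_t v=\Delta v+u^q,\qquad & x\in\Omega,\ 0<t<T,\vspace{3pt}\\
u=v=0, & x\in\partial\Omega,\ 0<t<T,\vspace{3pt}\\
(u(0),v(0))=(\mu,\nu) &
\end{array}
\right.
$$
has a nonnegative solution. Here $0<p\le q$, $0<T\le\infty$ and $\Omega$ is an arbitrary domain in $\R^N$.
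For $pq>1$, one pointwise inequality for the linear heat flow is necessary and sufficient,
up to a constant that depends only on $p$ and $q$.
If in addition $p<q$, the system is equivalent in the same sense to a scalar equation with the nonlinearity $t^qw^{pq}$.
In $\R^N$ the criterion becomes a capacitary condition on the data.
We also show that, in a planar exterior domain, global solutions exist on the critical Fujita curve when $p\ne q$.
\end{abstract}

\section{Introduction}
We ask which initial data give rise to a nonnegative solution of
\begin{equation}
\label{P}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u+v^p,\qquad & x\in\Omega,\ t>0,\vspace{3pt}\\
\partial_t v=\Delta v+u^q, & x\in\Omega,\ t>0,\vspace{3pt}\\
u=v=0, & x\in\partial\Omega,\ t>0,\vspace{3pt}\\
(u(0),v(0))=(\mu,\nu), &
\end{array}
\right.
\end{equation}
on a prescribed time interval $(0,T)$.
Here $\Omega$ is a domain in $\R^N$, $N\ge1$, on which no regularity is imposed,
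and $\mu$, $\nu$ are nonnegative Radon measures in $\Omega$.
By symmetry we may assume $0<p\le q$. When $pq>1$ we put
$$
\gamma:=\frac{q+1}{pq-1}.
$$
The closest earlier results are the following.
\begin{itemize}
\item[(A)]
Let $\Omega$ be smooth and let $r_1,r_2>1$ satisfy
$$
0<N\max\left\{\frac{p}{r_2}-\frac1{r_1},\ \frac{q}{r_1}-\frac1{r_2}\right\}\le2.
$$
Ishige, Kawakami and Sier\.z\c{e}ga \cite[Theorem~3.1]{IKS} proved local existence for data in the
uniformly local spaces $L^{r_1,\infty}_{\rm uloc}\times L^{r_2,\infty}_{\rm uloc}$ under a smallness condition,
building on \cite{EH,QS}. They dominate powers of $u$ and $v$ by a solution of a scalar equation.
\item[(B)]
Let $\Omega=\R^N$ and $pq>1$. Fujishima and Ishige \cite{FI1,FI2} split the range of $(p,q)$ into six cases.
In each case they found necessary conditions on the masses of balls and the strongest admissible point singularity.
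\item[(C)]
In the same six cases, Fujishima, Ishige and Kawakami \cite{FIK} obtained sufficient conditions
in uniformly local Morrey and weak Zygmund type spaces. Different diffusion coefficients are allowed in (B) and (C).
\item[(D)]
Let $pq>1$. In $\R^N$, nontrivial global solutions exist if and only if $\gamma<N/2$ \cite{EH}.
Cones and exterior domains were studied in \cite{L}.
In a smooth domain with scalar Fujita exponent $p_*(\Omega)$, they exist if $1/\gamma>p_*(\Omega)-1$ \cite[Theorem~3.2]{IKS}.
\end{itemize}
The conditions in (A)--(C) are sharp on model singularities, but they do not describe the set of all solvable data.
For a single equation such descriptions are known: by duality \cite{BP},
by pointwise inequalities between potentials \cite{BC,KV,GV,MPS}, and by capacities \cite{Ng,DP}.

This paper gives such a description for \eqref{P}, for all exponents and all domains.
Let $S(t)$ be the Dirichlet heat semigroup. Consider the principal case $p<q$, $pq>1$, and set
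$$
k(t):=S(t)\nu+\int_0^tS(t-s)(S(s)\mu)^q\,ds.
$$
Theorem~\ref{T1} says that the inequality
\begin{equation}
\label{crit}
\int_0^t s^q\,S(t-s)k(s)^{pq}\,ds\le C\,k(t)<\infty\quad\mbox{in}\quad\Omega\times(0,T)
\end{equation}
is sufficient for solvability if $C$ is small, and necessary if $C$ is large.
Both thresholds depend only on $p$ and $q$.
Thus, up to a constant factor in the data, \eqref{P} is solvable exactly when the scalar problem
\begin{equation}
\label{scalar}
\partial_t w=\Delta w+t^qw^{pq}+(S(t)\mu)^q,\qquad w|_{\partial\Omega}=0,\qquad w(0)=\nu,
\end{equation}
is solvable. This is the form of the scalar reduction in (A) that loses no admissible singularity.
In $\R^N$ we turn \eqref{crit} into a condition on the single measure
$\nu+\big(\int_0^T(S(t)\mu)^q\,dt\big)dx$ (Theorem~\ref{T3}).
We also find that the strict inequality in (D) is not necessary:
in a planar exterior domain with $p\ne q$, global solutions exist when equality holds (Theorem~\ref{T2}).

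Two works on the stationary system should be mentioned.
Bidaut-V\'eron, Nguyen and V\'eron \cite{BNV} obtained a capacitary criterion,
with an upper bound on one exponent in the existence part.
They merge the two data into one measure, as we do in $k$.
Gu, Hao, Huang and Sun \cite{GHHS} proved a Liouville theorem on graphs by estimating
the $pq$-th power of the Green function with the weight $({\rm distance})^{2q}$.
This is an integrated elliptic counterpart of the left side of \eqref{crit}.
They also point out that the case $p=q$ is not the limit of the case $p<q$, and the same is true here.

Here is an outline of the proof. Write $G[f](t):=\int_0^tS(t-s)f(s)\,ds$.
Sufficiency comes from the inequality
$$
G\big[G[k^p]^q\big]\le CG[t^qk^{pq}],
$$
which uses $p<q$ and shows that a multiple of $k$ is the second component of a supersolution.
For necessity, let $(u,v)$ be a solution and put $U:=G[v^p]$.
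The argument of Brezis and Cabr\'e \cite{BC} bounds $G[(k/v)^{1+d}U^q]$ by $k/d$ for any $d>0$.
For a single equation this finishes the proof.
For the system it does not, because $v$ may be large at points where $U$ is not.
Our main new step is to apply the heat operator to
$$
t^{q+d+1}k^{p(q+d)}U^{-d},\qquad d:=\sqrt{pq}-1,
$$
which is a convex function of $(k,U)$. This gives a second estimate, which controls precisely those points.
H\"older's inequality then eliminates both $U$ and $v$. No heat kernel bound is used.

Section~2 contains the definitions and these inequalities.
The criterion and its application to global solutions are in Section~3.
Section~4 treats $\R^N$, where we allow different diffusion coefficients.

\section{Preliminaries}
Let $Q_T:=\Omega\times(0,T)$, where $0<T\le\infty$. The letter $C$ stands for constants that may change from line to line.
The Dirichlet heat kernel of $\Omega$ is the increasing limit of the kernels of bounded smooth subdomains.
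It is positive, continuous and symmetric, and its integral in one space variable is at most $1$.
For a nonnegative measure $\sigma$ and a nonnegative measurable function $f$,
the functions $S(t)\sigma$ and $G[f]$ are defined at every point, with values in $[0,\infty]$,
and they are lower semicontinuous. Jensen's inequality gives, for functions $\phi\ge0$,
\begin{equation}
\label{jensen}
(S(t)\phi)^r\le S(t)\phi^r\quad(r\ge1),\qquad S(t)\phi^r\le(S(t)\phi)^r\quad(0<r\le1).
\end{equation}
In particular, if $r\ge1$, then
\begin{equation}
\label{mono}
s\mapsto S(t-s)(S(s)\sigma)^r\quad\mbox{is nonincreasing on }(0,t].
\end{equation}

A {\it solution} of \eqref{P} in $Q_T$ is a pair of nonnegative measurable functions, finite almost everywhere, such that
$$
u=S(t)\mu+G[v^p],\qquad v=S(t)\nu+G[u^q]\qquad\mbox{a.e. in }Q_T.
$$
For a {\it supersolution} we replace $=$ by $\ge$. Scalar problems are understood in the same way.
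The following standard fact is \cite[Lemma~2.2]{IKS} in the present setting.

\begin{lemma}
\label{L1}
If \eqref{P} has a supersolution in $Q_T$, then it has a minimal solution in $Q_T$, which lies below that supersolution.
The same is true for $w=h+G[aw^r]$, where $a$ and $h$ are nonnegative functions and $r>0$.
\end{lemma}
{\bf Proof.}
The Picard iterates starting from zero increase and stay below every supersolution.
Their limit is a solution by monotone convergence. $\Box$\medskip

We call $K$ a {\it potential} in $Q_T$ if $K$ is finite almost everywhere and $K=S(t)\sigma+G[g]$
for a nonnegative Radon measure $\sigma$ and a function $g\ge0$. Every potential satisfies
\begin{equation}
\label{super}
S(t-s)K(s)\le K(t),\qquad 0<s<t<T.
\end{equation}
To the data $(\mu,\nu)$ we attach the function
$$
k:=\left\{
\begin{array}{ll}
S(t)(\mu+\nu) & \mbox{if }p=q>1,\vspace{3pt}\\
S(t)\nu+G[(S(t)\mu)^q]\quad & \mbox{otherwise}.
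\end{array}
\right.
$$
When $pq>1$, so that $q>1$, we also set
$$
(m,\theta):=\left\{
\begin{array}{ll}
(q,\,pq) & \mbox{if }p<q,\vspace{3pt}\\
(0,\,p) & \mbox{if }p=q.
\end{array}
\right.
$$
In both cases $\gamma=(m+1)/(\theta-1)$. We define
$$
\Lambda_T=\Lambda_T(\mu,\nu):=\inf\left\{\Lambda>0\,:\,G[t^mk^\theta]\le\Lambda k\mbox{ in }Q_T\right\}
$$
if $k$ is finite almost everywhere in $Q_T$, and $\Lambda_T:=\infty$ otherwise.

\begin{lemma}
\label{L2}
Let $pq>1$. If $p<q$, then $t(S(t)\mu)^q\le k(t)$. If $p\le q$ and $\Lambda_T<\infty$, then
\begin{equation}
\label{decay}
k\le\big((m+\theta+1)\Lambda_T\big)^{\frac1{\theta-1}}\,t^{-\gamma}\quad\mbox{in}\quad Q_T.
\end{equation}
\end{lemma}
{\bf Proof.}
The first claim follows from \eqref{mono}. Also by \eqref{mono},
$$
k(t)\le\frac ts\,S(t-s)k(s),\qquad 0<s<t,
$$
which is trivial for $p=q$. Hence $S(t-s)k(s)^\theta\ge(s/t)^\theta k(t)^\theta$, and
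$$
\frac{t^{m+1}}{m+\theta+1}\,k^\theta\le G[t^mk^\theta]\le\Lambda_Tk.
$$
This gives \eqref{decay} almost everywhere, and then everywhere by lower semicontinuity. $\Box$\medskip

The next lemma is the integral form of the chain rule for convex functions.

\begin{lemma}
\label{L3}
Let $w=(w_1,w_2)$, $w_i=S(t)\phi_i+G[f_i]$, where $\phi_i$ and $f_i$ are bounded, measurable and nonnegative.
Let $\Phi=\Phi(t,\xi)\in C^1([0,\infty)\times[0,\infty)^2)$ be convex in $\xi$, with $\Phi(t,0)=0$. Then
$$
\Phi(t,w)\le S(t)\Phi(0,\phi)+G\big[(\partial_t\Phi)(t,w)+(\nabla_\xi\Phi)(t,w)\cdot f\big].
$$
\end{lemma}
{\bf Proof.}
We may assume that $\Phi$ is smooth: mollify it with a kernel supported in the negative octant, and subtract the value at $\xi=0$.
Suppose first that $\Omega$ is bounded and smooth, and that $\phi$ and $f$ are smooth with compact support.
Then $\Phi(t,w)$ vanishes on $\partial\Omega$ and
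$$
(\partial_t-\Delta)[\Phi(t,w)]=\partial_t\Phi+\nabla_\xi\Phi\cdot f-\sum_{i,j}\Phi_{\xi_i\xi_j}\nabla w_i\cdot\nabla w_j
\le\partial_t\Phi+\nabla_\xi\Phi\cdot f.
$$
Duhamel's formula gives the claim.
General $\phi$ and $f$ are bounded almost everywhere limits of such functions, and a general $\Omega$ is exhausted by bounded smooth domains.
In both limits $w$ converges pointwise and boundedly on finite time intervals, so dominated convergence applies. $\Box$\medskip

The following estimate is of Brezis--Cabr\'e type (see \cite{BC,GV,MPS}). We prove it for measure data.
The quotient $K/w$ is taken to be $0$ where $K=0$.

\begin{lemma}
\label{L4}
Let $K$ be a potential in $Q_T$, let $f\ge0$, and assume that $K+G[f]\le w<\infty$ a.e.\ in $Q_T$. Then
\begin{equation}
\label{BC1}
G\big[(K/w)^{1+\eta}f\big]\le K/\eta\quad\mbox{in }Q_T\quad\mbox{for every }\eta>0.
\end{equation}
In particular, if $K+G[aw^r]\le w<\infty$ a.e., where $a\ge0$ is a function and $r>1$, then
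\begin{equation}
\label{BC2}
G[aK^r]\le K/(r-1)\quad\mbox{in }Q_T.
\end{equation}
\end{lemma}
{\bf Proof.}
Write $K=S(t)\sigma+G[g]$. For $\delta\in(0,T)$ and $n\ge1$, put
$$
K_n:=S(t)\min\{K(\delta),n\}+G[\min\{g(\cdot+\delta),n\}],\qquad f_n:=\min\{f(\cdot+\delta),n\}.
$$
Then $K_n\uparrow K(\cdot+\delta)$ and $K_n+G[f_n]\le w(\cdot+\delta)$ almost everywhere.
The function $\psi(z):=\eta^{-1}(1-(1+z)^{-\eta})$ is concave on $[0,\infty)$ and satisfies $0\le z\psi'(z)\le\psi(z)\le1/\eta$.
Hence, for $\epsilon>0$,
$$
\Phi(\xi):=-(\xi_1+\epsilon)\,\psi\Big(\frac{\xi_2}{\xi_1+\epsilon}\Big)
$$
is convex, is nonincreasing in $\xi_1$, and vanishes for $\xi_2=0$.
Lemma~\ref{L3}, applied to the pair $(K_n,G[f_n])$, gives
$$
G\bigg[\Big(\frac{K_n+\epsilon}{K_n+\epsilon+G[f_n]}\Big)^{1+\eta}f_n\bigg]\le\frac{K_n+\epsilon}{\eta}.
$$
The quotient on the left is at least $K_n/w(\cdot+\delta)$.
Letting $\epsilon\to0$, $n\to\infty$ and $\delta\to0$ in this order, we obtain \eqref{BC1} by monotone convergence.
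The choice $f=aw^r$, $\eta=r-1$ gives \eqref{BC2}. $\Box$\medskip

We now prove the two inequalities on which the criterion rests. The first one yields supersolutions.

\begin{lemma}
\label{L5}
Let $p<q$ and $pq>1$. There exists $C_1=C_1(p,q)$ such that, for every potential $K$, the function $H:=t^qK^\theta$ satisfies
$$
G[K^p]^q\le C_1\big(H+t^{-1}G[H]\big),\qquad G\big[G[K^p]^q\big]\le C_1G[H].
$$
\end{lemma}
{\bf Proof.}
If $p\le1$, then \eqref{jensen} and \eqref{super} give $G[K^p]\le tK^p$, and we can take $C_1=1$.

Let $p>1$ and $\beta:=(p-1)/(\theta-1)$, so that $p=\beta\theta+1-\beta$.
The condition $p<q$ is equivalent to $\beta(q+1)<1$. We can therefore fix $\kappa$ with $q<\kappa<1/\beta-1$.
Since $\kappa\beta/(1-\beta)<1$, H\"older's inequality and \eqref{super} give
$$
G[K^p]\le G[t^\kappa K^\theta]^\beta\,G\big[t^{-\frac{\kappa\beta}{1-\beta}}K\big]^{1-\beta}
\le C\,G[t^\kappa K^\theta]^\beta\,t^{1-\beta-\kappa\beta}K^{1-\beta}.
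$$
Put $J:=t^{q-1-\kappa}G[t^\kappa K^\theta]$. As $q(1-\beta)=\theta(1-\beta q)$, the last estimate reads
$$
G[K^p]^q\le CJ^{\beta q}H^{1-\beta q}\le C(J+H).
$$
Since $\kappa>q$, we have $J\le t^{-1}G[H]$ and, by Fubini's theorem,
$$
G[J](t)=\int_0^t\tau^\kappa S(t-\tau)K(\tau)^\theta\Big(\int_\tau^ts^{q-1-\kappa}\,ds\Big)d\tau\le\frac{G[H](t)}{\kappa-q}.
$$
Both assertions follow. $\Box$\medskip

The second inequality is the main step of the paper.

\begin{lemma}
\label{L6}
Let $p<q$ and $pq>1$. Set
$$
d:=\sqrt{pq}-1,\qquad b:=p(q+d),\qquad M:=\frac{q+d+1+b}{d}.
$$
If \eqref{P} has a supersolution in $Q_T$, then $\Lambda_T\le M^q/d$.
\end{lemma}
{\bf Proof.}
{\it Step 1. Truncation.}
Let $(u,v)$ be a supersolution. We may assume $(\mu,\nu)\ne(0,0)$, so that $k>0$.
Since $q>1$, we have $u^q\ge(S(t)\mu)^q+G[v^p]^q$, and hence
\begin{equation}
\label{vk}
v\ge k+G\big[G[v^p]^q\big]\quad\mbox{a.e. in }Q_T.
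\end{equation}
In particular, $k$ is a potential. Fix $\delta\in(0,T)$ and $n\ge1$, and define in $Q_{T-\delta}$
\begin{gather*}
g:=\big(S(t)\min\{S(\delta)\mu,n\}\big)^q,\qquad K:=S(t)\min\{k(\delta),n\}+G[g],\\
V:=v(\cdot+\delta),\qquad U:=G[V^p].
\end{gather*}
Then $K>0$, $K$ is bounded on finite time intervals, and $K\uparrow k(\cdot+\delta)$ as $n\to\infty$.
Lemma~\ref{L2}, applied to the truncated data, gives $tg\le K$. By \eqref{vk}, $V\ge K+G[U^q]$ almost everywhere.
It suffices to prove
\begin{equation}
\label{goal}
G[H]\le M^qK/d,\qquad\mbox{where }H:=t^qK^\theta.
\end{equation}
Indeed, letting $n\to\infty$ in \eqref{goal} gives
$\int_\delta^t(s-\delta)^qS(t-s)k(s)^\theta\,ds\le M^qk(t)/d$ for $\delta<t<T$, and we then let $\delta\to0$.

For $\epsilon>0$, set
$$
\rho:=\frac{tK^p}{U+\epsilon},\qquad \tau:=\frac VK\ge1,\qquad
X:=H\rho^{d+1}\tau^p,\qquad Y:=H\rho^{-q}\tau^{-1-d}.
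$$
Note that $Y=(K/V)^{1+d}(U+\epsilon)^q$. By \eqref{BC1} with $\eta=d$ and Minkowski's inequality,
\begin{equation}
\label{Y}
G[Y]^{1/q}\le(K/d)^{1/q}+\epsilon t^{1/q}.
\end{equation}

{\it Step 2. An estimate of $G[X]$.}
Consider
$$
\Phi(t,\xi):=t^{q+d+1}\xi_1^{\,b}(\xi_2+\epsilon)^{-d}.
$$
The determinant of its Hessian in $\xi$ has the sign of $bd(b-1-d)$, and $b>pq=(1+d)^2>1+d$.
So $\Phi$ is convex in $\xi$ and satisfies the assumptions of Lemma~\ref{L3}.
Let $f_j:=\min\{V^p,j\}$ and $U_j:=G[f_j]$. We apply Lemma~\ref{L3} to $(K,U_j)$.
Using $\Phi\ge0$, $\Phi(0,\cdot)=0$ and $tg\le K$, we obtain
$$
d\,G\big[t^{q+d+1}K^b(U_j+\epsilon)^{-d-1}f_j\big]\le(q+d+1+b)\,G\big[t^{q+d}K^b(U_j+\epsilon)^{-d}\big].
$$
On the left we may replace $U_j$ by the larger function $U$.
Let $j\to\infty$, using monotone convergence on the left and dominated convergence on the right. The result is
\begin{equation}
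\label{X}
G[X]\le M\,G[H\rho^d]<\infty.
\end{equation}

{\it Step 3. Elimination of $\rho$ and $\tau$.}
Put $\ell:=q+d+1$. Since $pq=(1+d)^2$, $b>1+d$ and $\tau\ge1$, we have
$$
X^{q+d}\,Y=(H\rho^d)^\ell\,\tau^{b-1-d}\ge(H\rho^d)^\ell,\qquad X^q\,Y^{1+d}=H^\ell.
$$
The first relation, H\"older's inequality and \eqref{X} give
$$
G[X]\le M\,G[X]^{1-1/\ell}\,G[Y]^{1/\ell}.
$$
As $G[X]$ is finite, it follows that $G[X]\le M^\ell G[Y]$. The second relation now gives
$$
G[H]\le G[X]^{q/\ell}\,G[Y]^{(1+d)/\ell}\le M^q\,G[Y].
$$
We insert \eqref{Y} and let $\epsilon\to0$. This proves \eqref{goal}. $\Box$

\section{Solvability in an arbitrary domain}
\subsection{Necessary and sufficient conditions}
The following is the main result. Its principal case is (ii) with $p<q$.
The remaining cases are elementary or reduce at once to a single equation, and we include them to cover all exponents.

\begin{theorem}
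\label{T1}
Let $\Omega$ be any domain in $\R^N$, $0<p\le q$ and $0<T\le\infty$. Let $\mu$ and $\nu$ be nonnegative Radon measures in $\Omega$.
\begin{itemize}
\item[{\rm (i)}]
Let $pq\le1$. Then \eqref{P} has a solution in $Q_T$ if and only if $S(t)\mu$ and $k$ are finite a.e.\ in $Q_T$.
\item[{\rm (ii)}]
Let $pq>1$. There are positive constants $c_*$ and $C_*$, depending only on $p$ and $q$, with the following properties.
\begin{itemize}
\item[{\rm (a)}] If \eqref{P} has a solution in $Q_T$, then $\Lambda_T\le C_*$.
\item[{\rm (b)}] If $\Lambda_T\le c_*$, then \eqref{P} has a solution in $Q_T$ such that
\begin{equation}
\label{bounds}
u\le Ct^{-\frac{p+1}{pq-1}},\qquad v\le Ct^{-\frac{q+1}{pq-1}},
\end{equation}
where $C=C(p,q)$. If $p<q$, this solution also satisfies $k\le v\le2^qk$.
\item[{\rm (c)}] More generally, \eqref{P} has a solution in $Q_T$ if some potential $K\ge k$ satisfies $G[t^mK^\theta]\le c_*K$ in $Q_T$.
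\end{itemize}
\end{itemize}
\end{theorem}
{\bf Proof.}
In (i), necessity follows from $u\ge S(t)\mu$ and $v\ge k$. For sufficiency, note that $p\le1$, and put
$$
\psi(t):=2^q\exp\Big(\frac{2^qt^{q+1}}{q+1}\Big),\qquad \overline v:=\psi(t)(k+1),\qquad \overline u:=S(t)\mu+t\overline v^{\,p}.
$$
The function $k+1$ satisfies \eqref{super}, so \eqref{jensen} gives $G[\overline v^{\,p}]\le t\overline v^{\,p}$.
Since $\overline v\ge1$ and $pq\le1$, we have $\overline u^{\,q}\le2^q(S(t)\mu)^q+2^qt^q\overline v$. Hence
$$
S(t)\nu+G[\overline u^{\,q}]\le2^qk+(k+1)\int_0^t\psi'(s)\,ds\le\overline v.
$$
Thus $(\overline u,\overline v)$ is a supersolution, and Lemma~\ref{L1} applies.

We turn to (ii), and first let $p<q$. Assertion (a) is Lemma~\ref{L6}.
Let $c_*:=2^{-q\theta}/C_1$ and let $K$ be as in (c). Put
$$
\overline v:=2^qK,\qquad\overline u:=S(t)\mu+2^\theta G[K^p]=S(t)\mu+G[\overline v^{\,p}].
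$$
By Lemma~\ref{L5},
$$
S(t)\nu+G[\overline u^{\,q}]\le2^{q-1}k+2^{q-1}2^{q\theta}C_1G[t^qK^\theta]\le2^qK=\overline v.
$$
This also shows that $\overline u$ is finite almost everywhere. So $(\overline u,\overline v)$ is a supersolution, and (c) follows.

For (b), take $K=k$. The minimal solution satisfies $k\le v\le2^qk$, and \eqref{decay} gives the bound on $v$.
Lemmas~\ref{L2} and \ref{L5} give
$$
u^q\le\overline u^{\,q}\le C(t^{-1}k+t^qk^\theta)\le Ct^{-\gamma-1}.
$$
This is the bound on $u$, because $(\gamma+1)/q=(p+1)/(pq-1)$.

Finally, let $p=q$. If $(u,v)$ is a solution, then $w:=u+v$ satisfies $w\ge k+2^{1-p}G[w^p]$.
By \eqref{BC2}, assertion (a) holds with $C_*=2^{p-1}/(p-1)$.
If $K$ is as in (c) with $c_*=2^{-p}$, then $(2K,2K)$ is a supersolution.
This proves (c), and (b) follows from \eqref{decay}. $\Box$\medskip

The theorem yields equivalences in which no constants appear, and it justifies the reduction to the scalar problem
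\begin{equation}
\label{scalar2}
w=k+G[t^mw^\theta].
\end{equation}
For $p<q$, this is the integral form of \eqref{scalar}.

\begin{corollary}
\label{C1}
Let $pq>1$.
\begin{itemize}
\item[{\rm (i)}] Problem \eqref{P} with data $(a\mu,a\nu)$ has a solution in $Q_T$ for some $a>0$ if and only if $\Lambda_T<\infty$.
\item[{\rm (ii)}] It has a local-in-time solution for every $a>0$ if and only if $\Lambda_T\to0$ as $T\to0$.
\item[{\rm (iii)}] There exists $\epsilon=\epsilon(p,q)>0$ such that, if one of the problems \eqref{P} and \eqref{scalar2}
has a solution in $Q_T$ for the data $(\mu,\nu)$, then the other has a solution in $Q_T$ for the data $(\epsilon\mu,\epsilon\nu)$.
\end{itemize}
\end{corollary}
{\bf Proof.}
Replace $(\mu,\nu)$ by $(a^{1/q}\mu,a\nu)$ if $p<q$, and by $(a\mu,a\nu)$ if $p=q$.
This multiplies $k$ by $a$ and $\Lambda_T$ by $a^{\theta-1}$.
By Lemma~\ref{L1}, decreasing the data preserves solvability. Hence (i) and (ii) follow from Theorem~\ref{T1}.

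In (iii), either hypothesis bounds $\Lambda_T$ in terms of $p$ and $q$, by Theorem~\ref{T1} or by \eqref{BC2}.
For small $\epsilon\in(0,1)$, the potential $K:=\epsilon k$ satisfies $G[t^mK^\theta]\le\min\{c_*,2^{-\theta}\}K$,
and it dominates the function $k$ attached to $(\epsilon\mu,\epsilon\nu)$.
For these data, Theorem~\ref{T1}~(ii)-(c) applies, and $2K$ is a supersolution of \eqref{scalar2}. $\Box$

\begin{remark}
\rm
By Theorem~\ref{T1}~(ii)-(a), every sufficient condition for the solvability of \eqref{P} with $pq>1$,
in particular that of \cite[Theorem~3.1]{IKS}, implies $\Lambda_T\le C_*$.
So the criterion contains all such conditions, up to a factor in the data depending only on $p$ and $q$.
We do not claim that $c_*$ and $C_*$ are optimal, and the theorem does not decide the case $c_*<\Lambda_T\le C_*$.
\end{remark}

\subsection{Global-in-time solutions}
By \eqref{super}, every potential $K$ satisfies
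\begin{equation}
\label{sup}
G[t^mK^\theta]\le K\int_0^Tt^m\|K(t)\|_{L^\infty}^{\theta-1}\,dt\quad\mbox{in }Q_T.
\end{equation}
Hence, by Corollary~\ref{C1}~(i), problem \eqref{P} has a global solution for the data $(0,a\phi)$ with small $a>0$,
provided that $\phi\ge0$ and
\begin{equation}
\label{int}
\int_0^\infty t^m\|S(t)\phi\|_{L^\infty}^{\theta-1}\,dt<\infty.
\end{equation}
Let $p_*(\Omega)$ be the infimum of all $r>1$ such that the Dirichlet problem for $\partial_tw=\Delta w+w^r$ in $\Omega$
has a nonnegative global solution with nonzero initial data.

\begin{theorem}
\label{T2}
Let $0<p\le q$ and $pq>1$.
\begin{itemize}
\item[{\rm (i)}] Let $\Omega$ be any domain. If $1/\gamma>p_*(\Omega)-1$, then \eqref{P} has a global solution for some nonzero data.
If $1/\gamma<p_*(\Omega)-1$, then it has no global solution with nonzero data.
\item[{\rm (ii)}] Let $N=2$ and let $\R^2\setminus\Omega$ contain a disc. If $p<q$ and $\gamma=1$,
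then \eqref{P} has a global solution for some nonzero data.
\end{itemize}
\end{theorem}
{\bf Proof.}
For (i) we follow Meier \cite{M} and compare both problems with the decay of $S(t)$.
The existence part is the result of \cite{IKS} quoted in (D).

Suppose $p_*(\Omega)<1+1/\gamma$. Then the scalar equation has a global solution with data $\sigma\ne0$ for some $r<1+1/\gamma$.
By \eqref{mono} and \eqref{BC2}, $t(S(t)\sigma)^r\le S(t)\sigma/(r-1)$.
So $\phi:=S(1)\sigma$ satisfies $\|S(t)\phi\|_{L^\infty}\le C(1+t)^{-1/(r-1)}$.
Since $(\theta-1)/(r-1)>m+1$, condition \eqref{int} holds.

Conversely, suppose that \eqref{P} has a global solution with nonzero data.
By Theorem~\ref{T1}, \eqref{decay} and \eqref{super}, the positive function $\phi:=k(1)$ satisfies
$\|S(t)\phi\|_{L^\infty}\le C(1+t)^{-\gamma}$.
If $r>1+1/\gamma$, then $\int_0^\infty\|S(t)\phi\|_{L^\infty}^{r-1}\,dt<\infty$.
As in \eqref{sup}, for small $a>0$ the function $2aS(t)\phi$ is a supersolution of the scalar problem with data $a\phi$.
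Hence $p_*(\Omega)\le1+1/\gamma$, which completes the proof of (i).

For (ii), fix a nonzero $\phi\in C_c(\Omega)$ with $\phi\ge0$. We use the classical estimate
\begin{equation}
\label{log}
\|S(t)\phi\|_{L^\infty}\le\frac{C}{t\log t}\quad\mbox{for large }t.
\end{equation}
To verify it, we may assume $\Omega=\{|x|>1\}$, by scaling and monotonicity in the domain.
For fixed $t>1$, the function $z:=t^{-1}\int_0^tS(s)1\,ds$ satisfies $S(t)1\le z\le1$ and $-\Delta z\le1/t$,
and it vanishes on $|x|=1$. With $R:=t^{1/4}$, the maximum principle gives
$$
z(x)\le\frac{\log|x|}{\log R}+\frac{R^2-|x|^2}{4t},\qquad 1<|x|<R.
$$
Hence $\|S(t)\phi\|_{L^1}=\int\phi\,S(t)1\,dx\le C/\log t$ for large $t$.
Since $\|S(2t)\phi\|_{L^\infty}\le(4\pi t)^{-1}\|S(t)\phi\|_{L^1}$, we obtain \eqref{log}.

Now $m=q$, and $\gamma=1$ means $\theta-1=q+1$. So the integrand in \eqref{int} is at most
$Ct^{-1}(\log t)^{-q-1}$ for large $t$, and \eqref{int} holds. $\Box$

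\begin{remark}
\rm
Let $\Omega$ be a smooth exterior domain in $\R^2$. Then $p_*(\Omega)=2$ \cite{Pi},
and the scalar equation with $r=2$ has no positive global solution
(see \cite{IS} for the exterior of a disc; the general case follows by monotonicity in the domain).
By Theorem~\ref{T2} and Corollary~\ref{C1}~(iii), for $pq>1$ problem \eqref{P} has a global solution with nonzero data if and only if
$$
\gamma<1,\qquad\mbox{or}\qquad\gamma=1\ \mbox{ and }\ p\ne q.
$$
In $\R^2$ itself, the whole curve $\gamma=1$ belongs to the nonexistence range \cite{EH}.
\end{remark}

\section{The Cauchy problem}
In this section $\Omega=\R^N$ and $pq>1$. As in \cite{FI1,FI2,FIK}, we consider
\begin{equation}
\label{PD}
\partial_tu=D_1\Delta u+v^p,\qquad\partial_tv=D_2\Delta v+u^q,\qquad(u(0),v(0))=(\mu,\nu),
\end{equation}
in integral form, where $D_1,D_2>0$. Put $D_-:=\min\{D_1,D_2\}$ and $D_+:=\max\{D_1,D_2\}$.
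We write $\Gamma(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and $\|\cdot\|_r$ for the norm of $L^r(\R^N)$.
The data enter only through the measure
$$
\lambda_T:=\left\{
\begin{array}{ll}
\nu+\Big(\displaystyle\int_0^T(S(t)\mu)^q\,dt\Big)dx\quad & \mbox{if }p<q,\vspace{5pt}\\
\mu+\nu & \mbox{if }p=q.
\end{array}
\right.
$$
Let $\alpha:=2(m+1)/\theta$ and $\theta':=\theta/(\theta-1)$, so that $\alpha\theta'=2\gamma$. For $p<q$,
$$
\alpha=\frac{2(q+1)}{pq},\qquad\theta'=\frac{pq}{pq-1}.
$$
Suppose that $2\gamma\le N$. Let $0<T<\infty$, or let $T=\infty$ if $2\gamma<N$. For compact sets $E$, define
\begin{gather*}
g_T(x):=\int_0^\infty t^{\frac\alpha2-1}e^{-t/T}\,\Gamma(x,t)\,dt,\\
\Capa_T(E):=\inf\big\{\|f\|_{\theta'}^{\theta'}\,:\,f\ge0,\ g_T*f\ge1\mbox{ on }E\big\}.
\end{gather*}
Up to constant factors, $\Capa_1$ and $\Capa_\infty$ are the Bessel and Riesz capacities with indices $(\alpha,\theta')$.
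The other values of $T$ arise from $T=1$ by scaling. We use two known facts.
Their constants depend only on $N$, $p$ and $q$, and by scaling not on $T$.
\begin{itemize}
\item[(F1)] Wolff's inequality \cite{HW}, \cite[Section~4.5]{AH}: for every nonnegative Radon measure $\sigma$,
$$
\|g_T*\sigma\|_\theta^\theta\asymp\int_0^{\sqrt T}\!\!\int_{\R^N}\Big(\frac{\sigma(B(x,r))}{r^{N-\alpha\theta'}}\Big)^{\theta-1}d\sigma(x)\,\frac{dr}r.
$$
\item[(F2)] The trace theorem \cite[Theorem~7.2.1]{AH}, in dual form: for a nonnegative Radon measure $\lambda$,
the least constants $A$ in the following three inequalities are comparable:
\begin{align*}
&\lambda(E)\le A\Capa_T(E)&&\mbox{for all compact }E,\\
&\|g_T*(\chi_E\lambda)\|_\theta^\theta\le A^{\theta-1}\lambda(E)&&\mbox{for all compact }E,\\
&\|g_T*(f\lambda)\|_\theta^\theta\le A^{\theta-1}\textstyle\int f^\theta\,d\lambda&&\mbox{for all Borel }f\ge0.
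\end{align*}
\end{itemize}
Both $t^{N(\theta-1)/2}\|S(t)\sigma\|_\theta^\theta$ and $\int\sigma(B(x,\sqrt t))^{\theta-1}d\sigma(x)$ are comparable to
$\sum\sigma(I)^\theta$, where $I$ runs over a grid of cubes of side $\sqrt t$. So (F1) can be written as
\begin{equation}
\label{wolff}
\|g_T*\sigma\|_\theta^\theta\asymp\int_0^Tt^m\|S(t)\sigma\|_\theta^\theta\,dt.
\end{equation}
Let $A_T\in[0,\infty]$ be the least constant such that $\lambda_T(E)\le A_T\Capa_T(E)$ for all compact sets $E$.

\begin{theorem}
\label{T3}
Let $0<p\le q$ and $pq>1$.
\begin{itemize}
\item[{\rm (i)}] Let $2\gamma>N$. Then \eqref{PD} has a local-in-time solution if and only if
$$
\sup_{x\in\R^N}\lambda_1(B(x,1))<\infty.
$$
\item[{\rm (ii)}] Let $2\gamma\le N$, and let $0<T<\infty$, or $T=\infty$ if $2\gamma<N$.
There are positive constants $c$ and $C$, depending only on $N$, $p$, $q$, $D_1$ and $D_2$, such that:
if \eqref{PD} has a solution in $Q_T$, then $A_{D_-T}\le C$; and if $A_{D_+T}\le c$, then \eqref{PD} has a solution in $Q_T$.
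\end{itemize}
\end{theorem}
{\bf Proof.}
{\it Step 1. Reduction to $D_1=D_2=1$.}
We compare Gaussian kernels, as in \cite{FLU}. With $L:=(D_+/D_-)^{N/2}$,
$$
L^{-1}\Gamma(x,D_-t)\le\Gamma(x,D_it)\le L\,\Gamma(x,D_+t),\qquad i=1,2.
$$
Since $pq\ne1$, there are $a,b>0$ with $a=LD_-b^p$ and $b=LD_-a^q$.
If $(u,v)$ solves \eqref{PD} in $Q_T$, then $(au,bv)(x,t/D_-)$ is a supersolution of \eqref{P} in $Q_{D_-T}$ with data $(a\mu/L,b\nu/L)$.
Similarly, choose $a',b'>0$ with $D_+a'=L(b')^p$ and $D_+b'=L(a')^q$.
If $(u,v)$ solves \eqref{P} in $Q_{D_+T}$ with data $(L\mu/a',L\nu/b')$, then $(a'u,b'v)(x,D_+t)$ is a supersolution of \eqref{PD} in $Q_T$.
Lemma~\ref{L1} also holds for \eqref{PD}, and multiplying the data by constants changes $\lambda_T$ only by bounded factors.
So we may assume $D_1=D_2=1$.

{\it Step 2. Comparison of $k$ with $S(t)\lambda_t$.}
For a Borel set $E$, let
$$
k_E:=S(t)(\chi_E\nu)+G[\chi_E(S(t)\mu)^q]\quad\mbox{if }p<q,\qquad k_E:=S(t)(\chi_E(\mu+\nu))\quad\mbox{if }p=q.
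$$
We claim that
\begin{equation}
\label{compare}
S(t)(\chi_E\lambda_t)\le2^{N/2}k_E(2t),\qquad k(t)\le2^{1+N/2}S(t)\lambda_t.
\end{equation}
Recall that $\Gamma(\cdot,t_1)\le2^{N/2}\Gamma(\cdot,t_2)$ for $t_1\le t_2\le2t_1$.
The first inequality follows by taking $t_1=t$ and $t_2=2t-s$, $0\le s\le t$.
The second is trivial for $p=q$. For $p<q$ it follows from \eqref{mono}, which gives
$$
\int_0^tS(t-s)(S(s)\mu)^q\,ds\le2\int_0^{t/2}S(t-s)(S(s)\mu)^q\,ds\le2^{1+N/2}S(t)\int_0^{t/2}(S(s)\mu)^q\,ds.
$$

{\it Step 3. Proof of {\rm (i)}.}
Assume that a solution exists in $Q_T$, and fix $t<\min\{T/2,1\}$.
By Theorem~\ref{T1} and \eqref{decay}, $k(t)$ and $k(2t)$ are bounded.
By \eqref{compare} with $E=\R^N$, we get $\sup_x\lambda_t(B(x,1))<\infty$.
If $p<q$, Lemma~\ref{L2} shows that $S(s)\mu$ is bounded for $s\ge t$. Hence $\sup_x\lambda_1(B(x,1))<\infty$ in both cases.

Conversely, if this supremum is finite, then $K:=2^{1+N/2}S(t)\lambda_1$ satisfies $k\le K\le Ct^{-N/2}$ in $Q_1$.
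By \eqref{sup}, $G[t^mK^\theta]\le CT^{(\theta-1)(\gamma-N/2)}K$ in $Q_T$ for $T\le1$.
Theorem~\ref{T1}~(ii)-(c) applies when $T$ is small.

{\it Step 4. Necessity in {\rm (ii)}.}
Assume that a solution exists in $Q_T$, so that $\Lambda_T\le C_*$. Write $\lambda:=\lambda_T$ and let $E$ be compact.
If $p<q$, Lemma~\ref{L2} gives $(S(t)\mu)^q\le Ct^{-\gamma-1}$ in $Q_T$.
In both cases, \eqref{decay} and \eqref{compare} then show that $\lambda$ is a Radon measure.

Choose $a=a(p,q)>0$ with $(2a)^\theta C_*\le a$. Then $w:=2ak$ satisfies $w\ge ak_E+G[t^mw^\theta]$.
By \eqref{BC2}, $G[t^mk_E^\theta]\le Ck_E$, where $C$ does not depend on $E$.
We integrate this inequality over $\R^N$ at time $t$ and let $t\to T$. Since $\|k_E(t)\|_1\le\lambda(E)$, we obtain
\begin{equation}
\label{kE}
\int_0^Tt^m\|k_E(t)\|_\theta^\theta\,dt\le C\lambda(E).
\end{equation}
We claim that
\begin{equation}
\label{test}
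\int_0^Tt^m\|S(t)(\chi_E\lambda)\|_\theta^\theta\,dt\le C\lambda(E).
\end{equation}
For $p=q$ this is \eqref{kE}. For $p<q$, write $\chi_E\lambda=\chi_E\lambda_t+R(x,t)\,dx$, where
$$
R(\cdot,t):=\chi_E\int_t^T(S(s)\mu)^q\,ds\le\min\{R(\cdot,0),Ct^{-\gamma}\}.
$$
Since $(q+1)/\gamma=\theta-1$, we have for every $x$
$$
\int_0^Tt^qR(x,t)^\theta\,dt\le\int_0^\infty t^q\min\{R(x,0),Ct^{-\gamma}\}^\theta\,dt\le CR(x,0).
$$
Moreover, $\|R(0)\|_1\le\lambda(E)$. For $t<T/2$, \eqref{compare} gives
$$
\|S(t)(\chi_E\lambda)\|_\theta\le2^{N/2}\|k_E(2t)\|_\theta+\|R(t)\|_\theta.
$$
Together with \eqref{kE}, this bounds the part of the integral in \eqref{test} over $(0,T/2)$.
The norm in \eqref{test} is nonincreasing in $t$, so the whole integral is at most $2^{q+1}$ times that part.
This proves \eqref{test}. Now \eqref{wolff} and (F2) give $A_T\le C$.

{\it Step 5. Sufficiency in {\rm (ii)}.}
Let $A_T<\infty$ and $\lambda:=\lambda_T$. Then $\sup_x\lambda(B(x,1))<\infty$, so $K:=S(t)\lambda$ is a potential.
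Fix $(x,t)\in Q_T$ and put $f(\xi):=\Gamma(x-\xi,t)^{1/\theta}$. Let $0<s<t$ and $s':=s/\theta'$.
From
$$
\frac{|x-y|^2}{t-s'}+\frac{|y-\xi|^2}{s'}\ge\frac{|x-\xi|^2}{t}
$$
and $1/\theta+1/\theta'=1$ we deduce
$$
\frac{|x-y|^2}{\theta(t-s')}+\frac{|y-\xi|^2}{s'}\ge\frac{|x-\xi|^2}{\theta t}+\frac{|y-\xi|^2}{s}.
$$
Since $t-s'\ge t/\theta$, it follows that
$$
\Gamma(x-y,t-s')^{1/\theta}\,\Gamma(y-\xi,s')\le Cf(\xi)\,\Gamma(y-\xi,s).
$$
We integrate with respect to $d\lambda(\xi)$, take the $\theta$-th power and integrate in $y$. Using \eqref{mono}, we obtain
$$
[S(t-s)K(s)^\theta](x)\le[S(t-s')K(s')^\theta](x)\le C\|S(s)(f\lambda)\|_\theta^\theta.
$$
By \eqref{wolff} and (F2),
$$
G[t^mK^\theta](x,t)\le C\|g_T*(f\lambda)\|_\theta^\theta\le CA_T^{\theta-1}\int_{\R^N}f^\theta\,d\lambda=CA_T^{\theta-1}K(x,t).
$$
By \eqref{compare}, the potential $2^{1+N/2}K$ dominates $k$ in $Q_T$.
If $A_T$ is small, it satisfies the hypothesis of Theorem~\ref{T1}~(ii)-(c). The proof is complete. $\Box$

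\begin{remark}
\rm
Theorem~\ref{T3}~(i) treats cases (D), (E) and (F) of \cite{FI1} together, and its condition involves no constant.
Assertion (ii) covers their cases (A), (B) and (C).
For $p=q$, the condition is the one known for the scalar equation (see \cite{BP,Ng,DP}).
\end{remark}

\end{document}
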